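\documentclass[12pt]{amsart}

\usepackage{aliascnt}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\newcommand{\C}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Vreg}{V_{\mathrm{reg}}}
\newcommand{\Vout}{V_{\mathrm{out}}}
\newcommand{\oi}{{\textstyle\oint}}

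\newtheorem{thm}{Theorem}
\newaliascnt{lm}{thm}
\newaliascnt{prop}{thm}
\newtheorem{lm}[lm]{Lemma}
\newtheorem{prop}[prop]{Proposition}
\aliascntresetthe{lm}
\aliascntresetthe{prop}
\providecommand{\thmautorefname}{Theorem}
\providecommand{\lmautorefname}{Lemma}
\providecommand{\propautorefname}{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title{Classification of local constraints in Drinfeld--Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a string solution of a generalized Drinfeld--Sokolov hierarchy to satisfy the Virasoro constraints. It holds for every semisimple group, level, Heisenberg and base curve. For simple groups and nondegenerate solutions, string or not, we find all local linear differential equations on the tau-function. A single such equation forces the existence of a meromorphic connection preserving the Heisenberg. For simply-laced groups at level one, the Virasoro constraints characterize string solutions, and these satisfy the $W$-constraints and nothing else. In all other cases there are only finitely many independent equations of each weight, and none in genus at least two.
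\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
\subsection{}

A solution $u$ of the KdV hierarchy can be written as $u=2\partial_x^2\log\tau$, and the hierarchy becomes a system of nonlinear equations on $\tau$. The partition function of 2d quantum gravity is a tau-function which obeys linear equations as well: it is annihilated by half of the Virasoro algebra, acting by second-order operators. Kac and Schwarz \cite{KS} traced this to a differential operator preserving a point of the Sato Grassmannian. We ask which tau-functions of generalized Drinfeld--Sokolov hierarchies satisfy linear equations of this kind, and what all such equations are.

We use the geometric setting of Ben-Zvi and Frenkel \cite{BZF}. A hierarchy is given by a curve $X$ with a point $\infty$, a semisimple group $G$, and a Heisenberg $\fa$ in the loop algebra. A solution is a $G$-bundle $P$ on $X$ reduced to the Heisenberg near $\infty$. Its tau-function depends on a section $\sigma$ of a line bundle of level $k\geq1$. Following Safronov \cite{Sa}, we call $P$ \textit{string} if it has a connection on $X_0=X\backslash\infty$ preserving $\fa$. The main theorem of that paper \cite[Theorem 17]{Sa} says that string tau-functions satisfy the Virasoro constraints when $G$ is simply-laced and $k=1$. It does not address other groups or levels, the converse, or equations of higher order.

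More is known for $X=\C\bP^1$. In type $A$, string solutions satisfy $W$-constraints \cite{AvM,vdL}. An extension to simply-laced groups was conjectured in \cite{HMS}, and Bakalov and Milanov \cite{BM} proved $W$-constraints for the potentials of simple singularities. For the principal Heisenberg, Wu \cite{Wu} showed that the Virasoro symmetries act on $\tau$ by linear operators plus correction terms; see also \cite{LWZ}. He conjectured that the corrections are nonzero in types $B,C,F,G$, and type $C$ is treated in \cite{CW}. This leaves open whether they vanish on a given string solution, and whether some other linear equations hold instead.

Our first result settles the question of Virasoro constraints for all string solutions. Let $k_\alpha$ be the level of the $\mathfrak{sl}_2$ attached to a root $\alpha$. Let $\fm$ be the smallest Lie algebra of rational sections of the adjoint bundle whose completion at $\infty$ contains $\fa$. Call a root of $\fm$ \textit{active} if its current has a nonzero correlator with currents of $\fm$. \autoref{thm:vir} states that \textit{a nonzero string tau-function satisfies the Virasoro constraints if and only if $k_\alpha=1$ for every active root}. There is no hypothesis on $G$, $k$, $X$, $\fa$ or $\sigma$.

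Our second result concerns all \textit{local} operators, that is, residues of normally ordered differential polynomials in the Heisenberg currents with arbitrary Laurent series as coefficients. Suppose that $G$ is simple and that $P$ is \textit{nondegenerate}, meaning that $\fm$ is the whole Lie algebra. Every string solution of an original Drinfeld--Sokolov hierarchy is nondegenerate. \autoref{thm:main} computes the space of local operators annihilating $\tau$, modulo the center of the Heisenberg algebra. It is zero unless a meromorphic connection preserves $\fa$. Beyond that there are three cases.
\begin{itemize}
\item If $G$ is simply-laced and $k=1$, the Virasoro constraints hold exactly for string solutions, and the $W$-constraints are then the only constraints.
\item For $B_r$ at level 1 and $A_1$ at level 2, the symbols of constraints of weight $n$ embed in $H^0(X,T_X^{n-1})$, and $n$ must be even.
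\item In all other cases every constraint has weight 2, and the space of constraints embeds in $H^0(X,T_X)$.
\end{itemize}
For instance, a string solution of the original hierarchy of type $C_r$ ($r\geq3$), $F_4$ or $G_2$ satisfies exactly two local linear equations, the string equation and the scaling equation. For degenerate points we do not classify all local constraints.

Twisting the $G$-invariant fields by a connection is a known way to produce $W$-algebra Ward identities; see \cite{BER} for Fuchsian systems. We also use the coset Virasoro algebra \cite{GKO} and the factorization of root currents from \cite{LW}. The new step goes from an equation back to geometry. Correlators of currents are rational functions on $X$, so a linear relation between them survives if we apply a $\C(X)$-linear functional to the coefficients of one current. Applied over the dual numbers, this turns a constraint into a derivation of the affine vertex algebra defined over $\C(X)$. The connection is read off from its subleading symbol.

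In \autoref{sect:background} we set up tau-functions and local operators and prove the descent lemma just described. \autoref{sect:string} treats arbitrary string solutions. \autoref{sect:nondeg} contains the classification and examples.

\section{Drinfeld--Sokolov hierarchies}
\label{sect:background}

\subsection{Tau-function}

\subsubsection{}
Let $X$ be a smooth projective complex curve and $X_0=X\backslash\infty$. Put $R=\mathcal{O}(X_0)$ and $F=\C(X)$. Choose a uniformizer $z\in F$ at $\infty$, so that $R\subset F\subset K=\C(\!(z)\!)$, and let $\partial=d/dz$. We identify a section $f\partial^n$ of $T_X^n$ with $f$, and write $\Vect=H^0(X_0,T_X)$. A subscript such as in $\fg_F$ denotes extension of scalars. All differential fields below contain $F$ and have constants $\C$.

Let $G$ be semisimple and simply-connected, with Cartan subgroup $H$, roots $\Phi$, root vectors $e_\alpha$ and Weyl group $W$. Normalize the invariant form so that long roots have square length 2. Fix a level $k\geq1$ and put
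\[\kappa=k(\ ,\ ),\qquad k_\alpha=2k/(\alpha,\alpha).\]
Thus $k_\alpha=1$ iff $k=1$ and $\alpha$ is long. In a simply-laced group all roots are long.

\subsubsection{}
The phase space with a trivialization at $\infty$ is $\widehat{\Gr}_X=G(R)\backslash G(K)$. By \cite{Te} (see \cite[Theorem 12]{Sa}), the sections of the level $k$ line bundle on it form the module
\[M=\bigoplus_\lambda L(\lambda)\otimes (L(\lambda)^*)^{\fg_R},\]
where $L(\lambda)$ runs over the irreducible integrable highest-weight modules of level $k$. Evaluation at the base point is the natural pairing $\phi\colon M\to\C$. It is $\fg_R$-invariant, and it vanishes on no nonzero submodule.

Up to normalization, the tau-function of a point $P=[\gamma]$ and a section $\sigma$ is the function $g\mapsto\phi(\gamma g\sigma)$ on the centrally extended Heisenberg group. We absorb $\gamma$ by replacing the Heisenberg with its conjugate and $\sigma$ with $\gamma\sigma$. So \textit{a point $P$ is recorded by a Cartan subalgebra $\fa\subset\fg_K$}. We allow any such subalgebra and any $\sigma\in M$. We identify the tau-function with its Taylor series
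\[\tau\colon U(\widehat{\fa})\to\C,\qquad \tau(u)=\phi(u\sigma).\]
Expansions at other points of the Heisenberg group correspond to other $\sigma$.

By \cite[Theorem 8]{Sa}, $P$ is \textit{string} iff there is a connection $\nabla=\partial+B$ with $B\,dz$ regular on $X_0$ and $[\nabla,\fa]\subset\fa$. If we only require $B\in\fg_F$, we speak of a \textit{rational connection preserving $\fa$}.

\subsubsection{}
Fix $g_0\in G(\overline{K})$ with $\Ad_{g_0}\fh_{\overline K}=\fa_{\overline K}$. The Galois group of $K$ multiplies $g_0$ on the right by elements of $N(H)$. The image in $W$ of its generator is the monodromy of $\fa$.

\begin{defn}
The \textit{envelope} of $P$ is the smallest $F$-subalgebra $\fm\subset\fg_F$ with $\fa\subset\fm_K$. The point $P$ is \textit{nondegenerate} if $\fm=\fg_F$.
\end{defn}

The envelope is generated by the elements $\ell(a)$, where $a\in\fa$ and $\ell\colon K\to F$ is an $F$-linear map applied to the coefficients. Since it contains a Cartan subalgebra after extension of scalars,
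\[\fm_{\overline K}=\Ad_{g_0}(\fg_\Psi)_{\overline K},\qquad \fg_\Psi=\fh\oplus\bigoplus_{\alpha\in\Psi}\C e_\alpha,\]
for a closed subset $\Psi\subset\Phi$. Let $G_\Psi$ be the connected subgroup with Lie algebra $\fg_\Psi$ and $N_\Psi$ its normalizer. By conjugacy of maximal tori, $N_\Psi=G_\Psi\cdot(N_\Psi\cap N(H))$.

\begin{lm}
\label{lm:flat}
If $P$ is string, $\fm$ is the generic fiber of a $\nabla$-stable subbundle of $\fg\otimes\mathcal{O}_{X_0}$, classified by a morphism $X_0\to G/N_\Psi$.
\end{lm}
\begin{proof}
The connection induces an $F$-linear map $\fm\to\fg_F/\fm$. Its kernel is a subalgebra whose $K$-span contains $\fa$, so the map is zero. Hence the subbundle with generic fiber $\fm$ is $\nabla$-stable. Its general fiber is conjugate to $\fg_\Psi$, and by parallel transport so is every fiber.
\end{proof}

\subsection{Vertex algebras}

\subsubsection{}
Our reference is \cite{FBZ}. Let $V=\bigoplus V_n$ be the simple affine vertex algebra of level $k$, with $V_0=\C$, $V_1=\fg$ and Sugawara vector $\omega$. As $V$ is irreducible, the only vectors killed by all $x_{(j)}$ with $x\in\fg$, $j>0$, are the multiples of the vacuum. As $V$ is unitary, $L_{-1}$ is injective in positive weights and
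\[V_n=Q_n\oplus L_{-1}V_{n-1},\qquad Q_n=V_n\cap\ker L_1\qquad(n\geq1).\]
Put $Q=\bigoplus_{n\geq1}Q_n$.

Let $\pi\subset V$ be the Heisenberg vertex algebra generated by $\fh$, and $\cC$ its commutant. Then $V^H=\pi\otimes\cC$, and $\omega=\omega'+\omega''$ with $\omega'\in\pi$ and $\omega''\in\cC$.

For a differential field $E$, the space $V_E$ is a vertex algebra with translation operator $T=L_{-1}+\partial$. Its products are $E$-linear in the second argument, and
\begin{equation}
\label{eq:products}
(fs)_{(n)}t=\sum_{j\geq0}\frac{\partial^jf}{j!}\,s_{(n+j)}t,\qquad s_{(0)}t=-\sum_{j\geq0}\frac{(-T)^j}{j!}\,t_{(j)}s
\end{equation}
for $f\in E$ and $s,t\in V_E$. It is simple, and $\ker T=\C$.

Write $s\equiv t$ if $s-t\in TV_E+E$. By induction on the weight, each $s$ is equivalent to a unique $\q(s)\in Q_E$. The top component of $\q(s)$ is the \textit{symbol} of $s$, and its degree is the \textit{weight} of $s$. If $U$ is one of $\pi,\cC,V^H,V^G$ and $s\in U_E$, then $\q(s)\in U_E$ and $s-\q(s)\in TU_E+E$.

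\begin{lm}
\label{lm:inner}
Every $E$-linear derivation of $V_E$ equals $t_{(0)}$ for a unique $t\in Q_E$. In particular, $v\mapsto v_{(0)}$ embeds $Q_n$ in $\Hom(\fg,V_n)$.
\end{lm}
\begin{proof}
An $E$-linear derivation is determined by its values on $\fg$. For $v\in V_n$, skew-symmetry gives $v_{(0)}\omega\in L_{-1}((n-1)v+L_{-1}V)$. So for $n\geq2$, $v_{(0)}=0$ implies $v\in L_{-1}V$. For $n=1$ it implies $v=0$. Looking at top components, we get uniqueness.

Let $\delta$ be a derivation of $V$ of degree $d$. If $d<0$, then $\delta=0$ because $\fg=[\fg,\fg]$. If $d=0$, it restricts to an inner derivation of $\fg$. If $d>0$, then $(\delta\omega)_{(0)}=[\delta,L_{-1}]=0$, so $\delta\omega=L_{-1}v$ for some $v$. Hence
\[-d\,\delta=[\delta,L_0]=(L_{-1}v)_{(1)}=-v_{(0)}.\]

Now let $\delta$ be an $E$-linear derivation of $V_E$. It raises the weight filtration by at most some $d$. Its component of degree $d$ is an $E$-linear combination of derivations of $V$ of degree $d$. So we can lower $d$ by subtracting a suitable $t_{(0)}$, and we conclude by induction.
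\end{proof}

The next lemma is a form of the exactness of the variational complex.

\begin{lm}
\label{lm:euler}
If $s\in V_E$ and $s_{(0)}\fh=0$, then $s\equiv h+s''$ with $h\in\fh$ and $s''\in\cC_E$.
\end{lm}
\begin{proof}
By \eqref{eq:products}, the components of $s$ of nonzero $H$-weight lie in $TV_E$. So we may take $s\in\pi\otimes\cC_E$, a polynomial in the $h_{(-j)}$ with coefficients in $\cC_E$. For $h\in\fh$,
\[s_{(0)}h=T\cE_hs,\qquad \cE_h=\sum_{j\geq1}\frac{(-T)^{j-1}}{j!}h_{(j)}.\]
Since $T$ preserves the polynomial degree, we may assume that $s$ is homogeneous of degree $d\geq1$. The hypothesis gives $\cE_hs\in\C$. Let $h^i$ be a $\kappa$-orthonormal basis of $\fh$. Using $[T,h_{(-j)}]=jh_{(-j-1)}$ we get
\[d\cdot s=\sum_{i}\sum_{j\geq1}\frac1j\,h^i_{(-j)}h^i_{(j)}s\equiv\sum_ih^i_{(-1)}\cE_{h^i}s\in\fh.\qedhere\]
\end{proof}

\subsubsection{}
The group $G[[\zeta]]$ acts on $V$, with $x\zeta^j$ acting as $x_{(j)}$. For $g\in G(E)$, let $\theta_g$ be the $E$-linear action on $V_E$ of the Taylor series $e^{\zeta\partial}g\in G(E[[\zeta]])$. If $g=\exp(fe_\alpha)$, then $\theta_g=\exp\left((fe_\alpha)_{(0)}\right)$ by \eqref{eq:products}. Such elements generate $G(E)$, so every $\theta_g$ is a vertex algebra automorphism. For $v\in V_n\otimes E$,
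\begin{equation}
\label{eq:gauge}
\theta_gv=g\cdot\left(v+(g^{-1}\partial g)_1v\right)+\text{terms of weight at most }n-2.
\end{equation}
Here $g\cdot{}$ is the pointwise action, and $(fx)_1=f\cdot x_{(1)}$ for $f\in E$, $x\in\fg$.

The group $H[[\zeta]]$ fixes $\cC$. So for $v\in\cC^{N(H)}\otimes K$ the element
\[\jmath(v)=\theta_{g_0}v\]
does not depend on $g_0$. It is Galois-invariant, hence lies in $V_K$, and it commutes with $\fa$.

\subsection{Local operators}

\subsubsection{}
The formula $Y(fv,z)=f(z)Y(v,z)$ makes $M$ a $V_K$-module. Put $\oi s=\Res Y(s,z)\,dz$. Then
\begin{equation}
\label{eq:comm}
[\oi s,Y(t,z)]=Y(s_{(0)}t,z).
\end{equation}
Since $V_K$ is simple, \autoref{lm:inner} shows that $\oi s$ is a scalar iff $s\equiv0$. So $\oi s$ has a well-defined weight and symbol.

Let $\Pi\subset V_K$ be the vertex subalgebra generated by $K$ and $\fa$. If $g\in G(E)$ conjugates $\fh_E$ to $\fa_E$, then $\Pi_E=\theta_g\pi_E$ by \eqref{eq:gauge}.

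\begin{defn}
A \textit{local operator} is an operator $D=\oi s$ with $s\in\Pi$. It acts on the tau-function by $(D\tau)(u)=\phi(Du\sigma)$. It is a \textit{constraint} if $D\tau=0$.
\end{defn}

A local operator is a normally ordered series of bounded degree in the elements of $\widehat\fa$, so it is a differential operator of finite order in the times. The center $\fz$ of $\widehat\fa$ consists of scalars and zero modes. We denote by $\Con(\tau)$ the image of the space of constraints in the space of local operators modulo $\fz$. It is filtered by weight.

\subsection{Rationality}

\subsubsection{}
Let $\cV$ be the vertex algebra bundle of $V$ on $X$. The coordinate $z$ identifies the generic fibers of $\cV$ and $\cV\otimes\Omega_X$ with $V_F$. Let $\Vreg,\Vout\subset V_F$ be their respective spaces of sections over $X_0$. We use the following standard facts \cite[Chapters 6, 7, 9]{FBZ}.
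\begin{enumerate}
\item[(a)] A graded subspace $U\subset V$ stable under all $L_j$, $j>0$, defines a filtered subbundle with graded pieces $U_n\otimes T_X^n$. As $X_0$ is affine, the weight $n$ top components of elements of $\Vout\cap U_F$ form the space $U_n\otimes H^0(X_0,T_X^{n-1})$. The same holds for $\Vreg$ with $T_X^n$. In particular, $\fg_R\subset\Vout$ and $Q_2\otimes\Vect\subset\Vout+F$.
\item[(b)] If $t\in\Vout$, then $t_{(0)}$ preserves $\Vreg$. An element of $\fg_R$ acts on a fiber $\cV_p\cong V$ through its Taylor series at $p$.
\item[(c)] If $\psi$ is a $\fg_R$-invariant functional on a submodule of $M$, then $\psi(Y(v,z)m)\in R$ for $v\in\Vreg$, and $\psi\circ\oi t=0$ for $t\in\Vout$.
\end{enumerate}

\subsubsection{}
Let $\widetilde M$ be a module over a vertex algebra $\widetilde V$. Call a functional $\psi$ on $\widetilde M$ \textit{rational} if $\psi(Y(v,z)m)\in F$ for all $v\in\widetilde V$ and $m\in\widetilde M$. By (c), $\phi$ is rational. If $\psi$ is rational and $t\in\widetilde V_F$, then $\psi\circ\oi t$ is rational by \eqref{eq:comm}. Moreover, for $s\in\widetilde V_K$ and any $F$-linear $\ell\colon K\to F$,
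\begin{equation}
\label{eq:ell}
\psi(Y(\ell(s),z)m)=\ell\left(\psi(Y(s,z)m)\right).
\end{equation}

\begin{lm}
\label{lm:descent}
Let $S\subset\widetilde V_K$ be a $K$-subspace, and let $\Gamma\subset\widetilde V_F$ be the vertex subalgebra generated by $F$ and all $\ell(S)$. Suppose that a rational functional $\psi$ vanishes on
\[N_0=\operatorname{span}\{\oi s_1\cdots\oi s_n\,m\mid n\geq0,\ s_i\in S\}.\]
Then $\psi$ vanishes on the $\Gamma$-submodule generated by $m$.
\end{lm}
\begin{proof}
For $s\in S$ we have $\psi(Y(s,z)N_0)=0$. By \eqref{eq:ell}, $\psi(Y(\ell(s),z)N_0)=0$. Hence $\psi\circ\oi\ell(s)$ is again a rational functional vanishing on $N_0$. By induction, $\psi$ kills all vectors $\oi\ell_1(s_1)\cdots\oi\ell_n(s_n)m$. Their span is stable under all modes of the generators of $\Gamma$, since $z^j\ell$ is again $F$-linear. So it is a $\Gamma$-submodule.
\end{proof}

\section{String solutions}
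\label{sect:string}

\subsection{\texorpdfstring{$W$}{W}-constraints}

\subsubsection{}
\label{sect:iota}
Let $\nabla=\partial+B$ be a rational connection preserving $\fa$. Then $g_0^{-1}\nabla g_0\in\partial+\fh_{\overline K}$. So over a Picard--Vessiot extension $E$ of $\overline K$ there is a flat frame
\[g\in g_0H(E),\qquad \partial g+Bg=0.\]
The series $(e^{\zeta\partial}g)g^{-1}$ solves a differential equation in $\zeta$ with coefficient $e^{\zeta\partial}B$ and initial value 1. Hence it lies in $G(F[[\zeta]])$. Its action is an $F$-linear map
\[\iota\colon V_F\to V_F,\qquad \iota(v)=\theta_g(g^{-1}\cdot v),\]
which preserves top components. On $V^G_F$ it coincides with $\theta_g$. For example, \eqref{eq:gauge} gives $\iota(\omega)\in\omega-B+F$.

On a fiber $\cV_p$, the map $\iota$ is the action of the formal flat frame equal to 1 at $p$. This description involves no coordinate, and the jets of that frame are regular in $p$ wherever $\nabla$ is regular. So $\iota$ preserves $\Vout$ when $\nabla$ is regular on $X_0$.

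\begin{prop}
\label{prop:W}
Let $G$ be simply-laced, $k=1$ and $P$ string. For every $w\in\Vout\cap V^G_F$ and every $\sigma$, the operator $\oi\iota(w)$ is a constraint.
\end{prop}
\begin{proof}
Here $V$ is the root lattice vertex algebra \cite{FK}, so $V^G\subset V^H=\pi$. Thus $\iota(w)=\theta_gw\in\Pi_E\cap V_K=\Pi$. Since $\iota(w)\in\Vout$, (c) gives $\phi\circ\oi\iota(w)=0$.
\end{proof}

In this case $V^G$ is the $W$-algebra of central charge $\rk G$, and we call these operators the \textit{$W$-constraints}.

\subsection{Virasoro constraints}

\subsubsection{}
Let $P$ be string, with $G$ and $k$ arbitrary. The element
\[\omega_\nabla=\theta_g\omega'=\iota(\omega)-\jmath(\omega'')\]
lies in $\Pi_E\cap V_K=\Pi$. For $\xi\in\Vect$ put $D_\xi=\oi\xi\omega_\nabla$. This is a Sugawara operator of $\widehat\fa$ plus the first-order term prescribed by $\nabla_\xi$. Up to sign and an additive scalar, it is the operator of \cite[Theorem 17]{Sa}. We say that $\tau$ \textit{satisfies the Virasoro constraints} if $D_\xi\tau\in\C\tau$ for all $\xi\in\Vect$.

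Let $\Gamma\subset V_F$ be the vertex subalgebra generated by $F$ and $\fm$, and let $N\subset M$ be the $\Gamma$-submodule generated by $\sigma$. We extend correlators $\overline K$-linearly.

\begin{defn}
A root $\alpha\in\Psi$ is \textit{active} if $\phi(Y(\theta_{g_0}e_\alpha,z)N)\neq0$.
\end{defn}

\begin{thm}
\label{thm:vir}
Let $P$ be string and $\tau\neq0$. Then $\tau$ satisfies the Virasoro constraints iff $k_\alpha=1$ for every active root $\alpha$. Every root in $\Psi\cap-\Psi$ is active.
\end{thm}
\begin{proof}
Consider the $F$-subspace
\[I=\{v\in\Gamma\mid\phi(Y(v,z)N)=0\}.\]
By \eqref{eq:comm}, it is stable under $(fx)_{(0)}$ for $x\in\fm\cap\fg_R$ and $f\in R$. The jets $(f,\partial f,\dots,\partial^jf)$ of such $f$ span $F^{j+1}$. So by \eqref{eq:products}, $I$ is stable under $x_{(j)}$ for all $x\in\fm$ and $j\geq0$. Applying \eqref{eq:comm} repeatedly, we see that the modes of $I$ map $N$ into its largest $\Gamma$-submodule $N'$ contained in $\ker\phi$. Thus $I$ is the annihilator of $N/N'$, and in particular an ideal. It is proper because $\tau\neq0$.

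Put $J=\theta_g^{-1}I_E$. This is a proper ideal of the vertex algebra generated by $E$ and $\fg_\Psi$. By rationality of $\phi$, a root $\alpha\in\Psi$ is inactive iff $e_\alpha\in J$. If $-\alpha\in\Psi$ this is impossible, since $(e_{-\alpha})_{(1)}e_\alpha$ is a nonzero scalar. This proves the last claim.

\textit{Necessity.} Suppose $D_\xi\tau=\lambda(\xi)\tau$. Since $\Vect$ is discrete in $K$, we can write $\lambda(\xi)=\Res f\xi\,dz$ with $f\in K$. For $u\in U(\widehat\fa)$, the series $\phi(Y(\omega_\nabla-f,z)u\sigma)$ is orthogonal to $\Vect$ under the residue pairing. By the strong residue theorem it lies in $F$.

Hence it is killed by every $\ell$ with $\ell(1)=0$. By \eqref{eq:ell}, the rational functionals $\phi\circ\oi z^j\ell(\omega_\nabla-f)$ vanish on $U(\widehat\fa)\sigma$. By \autoref{lm:descent} with $S=\fa$, they vanish on $N$. So $\ell(\omega_\nabla-f)\in I$ for all such $\ell$, which gives
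\[\omega_\nabla-f\in\omega_1+I_K\]
for some $\omega_1\in\Gamma$ with components of weight at most 2.

By \eqref{eq:products}, the map $x\mapsto x_{(1)}\omega_1-x$ from $\fm$ to $\Gamma/(I+F)$ is $F$-linear. Let $\fm'$ be its kernel. We have
\[h_{(1)}\omega'=h\quad(h\in\fh),\qquad (e_\alpha)_{(1)}\omega'=k_\alpha^{-1}e_\alpha.\]
As $J$ is graded by $H$-weights, $\Ad_g^{-1}\fm'_E$ is spanned by $\fh$, the $e_\alpha\in\fg_\Psi$ with $k_\alpha=1$, and the inactive $e_\alpha$. This is a subalgebra, because the long roots form a closed set and $J$ is an ideal. So $\fm'$ is a subalgebra with $\fa\subset\fm'_K$, and $\fm'=\fm$. Therefore every active root has $k_\alpha=1$.

\textit{Sufficiency.} If $k_\alpha=1$, then $e_\alpha$ has weight 0 for $\omega''$. By unitarity it commutes with $\omega''$, so $(e_\alpha)_{(0)}\omega'=(e_\alpha)_{(0)}\omega=0$. If $\alpha$ is inactive, then $(e_\alpha)_{(0)}\omega'\in J$. So the $\fg_\Psi$-submodule $U\subset Q_2$ generated by the $(e_\alpha)_{(0)}\omega'$, $\alpha\in\Psi$, lies in $J$.

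The affine space $\omega'+U$ is stable under $G_\Psi$ and $N_\Psi\cap N(H)$, hence under $N_\Psi$. By \autoref{lm:flat} it defines an affine subbundle of $Q_2\otimes\mathcal{O}_{X_0}$. As $X_0$ is affine, this has a section: an element $\eta\in Q_2\otimes R$ with $g^{-1}\cdot\eta\in\omega'+U_E$. Then
\[\iota(\eta)-\omega_\nabla\in I_E\cap V_K=I_K.\]
So $\phi\circ D_\xi$ and $\phi\circ\oi\iota(\xi\eta)$ agree on $N$. By (a), $\iota(\xi\eta)\in\Vout+F$. By (c), the second functional is a multiple of $\phi$.
\end{proof}

\begin{rem}
If $\fm$ is reductive, the criterion does not involve $\sigma$: it says that $k_\alpha=1$ for all $\alpha\in\Psi$. This is always the case for elliptic monodromy. Indeed, the roots of the nilradical of $\fg_\Psi$ lie in a positive system, and their sum is fixed by the monodromy.
\end{rem}

\section{Nondegenerate solutions}
\label{sect:nondeg}

In this section $G$ is simple and $\sigma\neq0$. Except in the examples, $P$ is nondegenerate. It is not assumed to be string.

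\subsection{Geometric description}

\subsubsection{}
Call $t\in V_F$ \textit{global} if it is equivalent to an element of $\Vout$.

\begin{lm}
\label{lm:global}
Let $t\in V_F$ have weight $n$.
\begin{enumerate}
\item $t$ is global iff $t_{(0)}$ preserves $\Vreg$. In that case its symbol lies in $Q_n\otimes H^0(X_0,T_X^{n-1})$.
\item If $\phi\circ\oi t$ is $\fg_R$-invariant on a nonzero submodule $M'\subset M$, then $t$ is global.
\end{enumerate}
\end{lm}
\begin{proof}
(1) One direction is (b). Suppose $t_{(0)}$ preserves $\Vreg$. Apply it to $\fg\otimes\Vect\subset\Vreg$ and take components of weight $n$. Since $Q_n$ embeds in $\Hom(\fg,V_n)$, the symbol of $t$ is regular on $X_0$. By (a) we can lower the weight by subtracting an element of $\Vout$. Now use induction.

(2) Let $v\in\Vreg$ and $v'=t_{(0)}v$. By \eqref{eq:comm} and (c), the correlators $\phi(Y(v',z)m)$, $m\in M'$, lie in $R$. Suppose $v'$ has a pole at $p\in X_0$. Multiplying by a suitable element of $R$, we get a section in $\Vreg$ which is nonzero at $p$, while all its correlators vanish at $p$.

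So the subspace of $\cV_p\cong V$ on which these correlators vanish is nonzero. By \eqref{eq:comm} it is stable under $\fg_R$, and by (b) under all $x_{(j)}$ with $j>0$. These operators lower the weight, so the subspace contains a nonzero vector killed by all of them. Thus it contains the vacuum. This means $\phi(M')=0$, which is impossible. Hence $v'\in\Vreg$, and (1) applies.
\end{proof}

We can now show that every constraint comes from a Ward identity.

\begin{prop}
\label{prop:ward}
A local operator $D=\oi s$ is a constraint iff there is $t\in\Vout$ with
\[(t-s)_{(0)}\fa=0,\qquad (\oi t-D)\sigma=0.\]
\end{prop}
\begin{proof}
Given $t$, we have $\phi(Du\sigma)=\phi(\oi t\,u\sigma)=0$ for $u\in U(\widehat\fa)$.

Conversely, let $D$ be a constraint. Take $\widetilde V=V[\epsilon]$ and $\widetilde M=M[\epsilon]$ with $\epsilon^2=0$, and put
\[\psi(m_0+\epsilon m_1)=\phi(m_1),\qquad m=(1+\epsilon D)\sigma,\qquad S=\{a+\epsilon s_{(0)}a\mid a\in\fa\}.\]
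The functional $\psi$ is rational, and $S$ is a $K$-subspace because $s_{(0)}$ is $K$-linear. By \eqref{eq:comm},
\[\oi(a+\epsilon s_{(0)}a)=(1+\epsilon D)(\oi a)(1-\epsilon D).\]
So the space $N_0$ of \autoref{lm:descent} is $(1+\epsilon D)U(\widehat\fa)\sigma$, and $\psi$ vanishes on it because $D\tau=0$. Hence $\psi$ vanishes on the submodule $\widetilde N$ generated by $m$ over the vertex algebra $\Gamma\subset V_F[\epsilon]$ of that lemma.

Since $P$ is nondegenerate, reduction modulo $\epsilon$ maps $\Gamma$ onto $V_F$. It maps $\widetilde N$ onto the submodule $M'\subset M$ generated by $\sigma$. The set $\{v\mid\epsilon v\in\Gamma\}$ is an ideal of $V_F$. If it were nonzero, then $\epsilon\in\Gamma$ and $\phi(M')=\psi(\epsilon\widetilde N)=0$, which is impossible. So $\Gamma$ is the graph of an $F$-linear derivation. By \autoref{lm:inner} this derivation is $t_{(0)}$ with $t\in V_F$. As $S\subset\Gamma_K$, we get $(t-s)_{(0)}\fa=0$.

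Let $u$ be a product of operators $\oi y$ with $y\in\fg_F$. Then $\widetilde N$ contains $(1+\epsilon\oi t)\,u\,(1-\epsilon\oi t)\,m$. Applying $\psi$ gives
\begin{equation}
\label{eq:ward}
\phi(\oi t\,u\sigma)=\phi\left(u(\oi t-D)\sigma\right).
\end{equation}
The right side vanishes if the leftmost factor of $u$ comes from $\fg_R$. So $\phi\circ\oi t$ is $\fg_R$-invariant on $M'$. By \autoref{lm:global} we may choose $t\in\Vout$; this changes $\oi t$ by a scalar and preserves \eqref{eq:ward}. Now the left side of \eqref{eq:ward} is zero. Thus $\phi$ vanishes on the submodule generated by $(\oi t-D)\sigma$, and this vector is zero.
\end{proof}

\subsubsection{}
Call $t\in V_F$ \textit{neutral} if $\q(\theta_{g_0}^{-1}t)$ is $H$-invariant. By \autoref{lm:euler}, applied to $\theta_{g_0}^{-1}(t-s)$, the element $t$ of \autoref{prop:ward} is neutral.

\begin{prop}
\label{prop:connection}
Suppose $t\not\equiv0$ is neutral. Then there is a unique rational connection preserving $\fa$, and $t\equiv\iota(w)$ for some $w\in Q^G_F$.
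\end{prop}
\begin{proof}
Write $\q(t)=t_n+t_{n-1}+\cdots$ with $t_n\neq0$. By \eqref{eq:gauge}, $g_0^{-1}\cdot t_n$ is $H$-invariant. So the stabilizer of $t_n$ for the pointwise action of $\fg_F$ is a subalgebra whose $K$-span contains $\fa$. By nondegeneracy $t_n\in Q_n^G\otimes F$. In particular $n\geq2$.

Let $\mu\colon\fg_F\to Q_{n-1}\otimes F$ send $x$ to the projection of $x_1t_n$ along $L_{-1}V_{n-2}\otimes F$. This map is $F$-linear and $\fg$-equivariant. We claim that it is nonzero. Indeed, let $w\in Q_n^G$ satisfy $x_{(1)}w\in L_{-1}V$ for all $x\in\fg$. Then
\[[x_{(1)},w_{(0)}]=(x_{(0)}w)_{(1)}+(x_{(1)}w)_{(0)}=0.\]
For $y\in\fg$, the vector $w_{(0)}y\in V_n$ is then killed by all $x_{(1)}$, hence by all $x_{(j)}$ with $j>0$. So it vanishes, and $w=0$ by \autoref{lm:inner}. Expanding $t_n$ in a $\C$-basis of $F$ proves the claim. As $\fg$ is simple, $\mu$ has an $F$-linear equivariant left inverse $\nu$.

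Put $b=(\partial g_0)g_0^{-1}$. By \eqref{eq:gauge}, the component of $\q(\theta_{g_0}^{-1}t)$ of weight $n-1$ is $g_0^{-1}\cdot(t_{n-1}-\mu(b))$. It is $H$-invariant. So $\nu(t_{n-1})-b$ commutes with $\fa$, and lies in $\fa_{\overline K}$. The operator $\partial-b=g_0\circ\partial\circ g_0^{-1}$ preserves $\fa_{\overline K}$. Therefore the rational connection
\[\nabla=\partial-\nu(t_{n-1})\]
preserves $\fa$. Two such connections differ by an element of $\fa\cap\fg_F$. Its centralizer contains $\fm=\fg_F$, so it is zero.

Finally, $\iota(t_n)=\theta_gt_n$ is neutral because $g\in g_0H(E)$. So $t-\iota(t_n)$ is neutral of smaller weight, and the last claim follows by induction.
\end{proof}

\subsection{Split invariants}

\subsubsection{}
\begin{defn}
The space of \textit{split invariants} is $\cS=Q^G\cap(\pi+\cC)$.
\end{defn}

For $w\in\cS$ write $w=w'+w''$ with $w'\in\pi$ and $w''\in\cC$ of positive weight. Both terms lie in $Q$ and are $N(H)$-invariant. The map $w\mapsto w'$ is injective: a $G$-invariant vector in $\cC$ is killed by $\fh[\zeta]$, hence by $\fg[\zeta]$.

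We have $\cS_1=0$ and $\cS_2=\C\omega$. If $G$ is simply-laced and $k=1$, then $\cC=\C$ and $\cS=Q^G$. We call this case \textit{bosonic}.

We call $B_r$ at level 1 ($r\geq2$) and $A_1$ at level 2 ($r=1$) the \textit{fermionic} cases. There $V$ is the even part of the superalgebra of free fermions $\chi_0,\dots,\chi_{2r}$, and each $L(\lambda)$ is a summand of a Neveu--Schwarz or Ramond Fock module \cite{Fr}. We take the $\chi_i$ orthonormal, with $\chi_0$ of $H$-weight zero. For even $n$ put
\[\beta_{n,i}=\q\left((L_{-1}^{n-1}\chi_i)_{(-1)}\chi_i\right),\qquad \beta_n=\sum_i\beta_{n,i}.\]
Wick's formula gives $(\beta_{n,i})_{(0)}\chi_i=2L_{-1}^{n-1}\chi_i$, so $\beta_n\neq0$. The vector $\beta_n$ is $G$-invariant, and $\beta_{n,0}\in\cC$. The sum of the other terms is an $H$-invariant vector built from $2r$ fermions, so it lies in $\pi$ by the boson--fermion correspondence. Thus $\beta_n\in\cS_n$ and $\beta_n''=\beta_{n,0}$.

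\begin{prop}
\label{prop:split}
In the fermionic cases $\cS$ is spanned by the $\beta_n$ with $n$ even. In the cases which are neither bosonic nor fermionic, $\cS=\C\omega$.
\end{prop}
\begin{proof}
Let $w\in\cS_n$ with $n\geq3$, and put $\Phi'=\{\alpha\mid k_\alpha>1\}$. This set is either $\Phi$ or the set of short roots, so its root vectors generate $\fg$.

Fix $\alpha\in\Phi'$. The subspace of $V$ of $H$-weight $\alpha$ is the tensor product of a Fock module over $\pi$ and a $\cC$-module. Write accordingly $e_\alpha=e'\otimes e''$ and $L_{-1}=L'+L''$. The vector $e''$ is primary of weight $1-1/k_\alpha>0$, so the $(L'')^je''$ are linearly independent. By skew-symmetry, the equation $(e_\alpha)_{(0)}w=0$ reads
\[\sum_{j\geq0}\frac{(-L'-L'')^j}{j!}\left(w'_{(j)}e'\otimes e''+e'\otimes w''_{(j)}e''\right)=0.\]
Reduce the first factor modulo $\C[L']e'$. If $j$ were the largest index with $w'_{(j)}e'\notin\C[L']e'$, the coefficient of $(L'')^je''$ would be nonzero. So there is no such $j$, and
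\begin{equation}
\label{eq:lambda}
w'_{(0)}e'=\lambda_\alpha(L')^{n-1}e',\qquad\lambda_\alpha\in\C.
\end{equation}
If all $\lambda_\alpha$ vanish, the derivation $w'_{(0)}$ kills a generating set of $V$. Then $w'=0$ and $w=0$.

For $h\in\fh$ and $v\in\pi$ we have $[h_{(1)},v_{(0)}]=(h_{(1)}v)_{(0)}$ and $[h_{(1)},L']=h_{(0)}$. Consider the polynomial $f(h)=h_{(1)}^nw'/n!$ on $\fh$. Applying $h_{(1)}^{n-1}$ to \eqref{eq:lambda} gives
\[\partial_\alpha f=\lambda_\alpha\alpha^{n-1},\]
where $\partial_\alpha$ is the derivative along the vector $\kappa$-dual to $\alpha$. For $\alpha,\gamma\in\Phi'$, equality of mixed derivatives gives
\[(\alpha,\gamma)\left(\lambda_\alpha\alpha^{n-2}-\lambda_\gamma\gamma^{n-2}\right)=0.\]
So $\lambda_\alpha=0$ whenever some $\gamma\in\Phi'$ is neither proportional nor orthogonal to $\alpha$. This holds for all $\alpha$ if $k\geq2$ and $\rk G\geq2$. It also holds at level 1 for $C_r$ ($r\geq3$), $F_4$ and $G_2$, whose short roots have types $D_r$, $D_4$ and $A_2$.

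In the fermionic cases $\Phi'$ is a single $W$-orbit. As $f$ is $W$-invariant, all $\lambda_\alpha$ are equal. Also $\lambda_{-\alpha}=(-1)^n\lambda_\alpha$. So $\dim\cS_n\leq1$, and $\cS_n=0$ for odd $n$.

There remains $A_1$ at level $k\geq3$. Take $h$ with $\kappa(h,h)=1$ and put $a=\alpha(h)$, so that $a^2=2/k$. Apply $h_{(1)}^{n-3}$ to \eqref{eq:lambda}. The space $\pi_3/L_{-1}\pi_2$ is spanned by $v=h_{(-1)}^3 1$. So if $\lambda_\alpha\neq0$, the vectors
\[v_{(0)}e'=(3a^2h_{(-2)}+3ah_{(-1)}^2)e',\qquad (L')^2e'=(ah_{(-2)}+a^2h_{(-1)}^2)e'\]
are proportional. This forces $a^2=1$, a contradiction.
\end{proof}

\subsubsection{}
For $w\in\cS_F$ put $C_w=\oi\jmath(w'')$. This operator commutes with $\widehat\fa$.

\begin{lm}
\label{lm:pole}
Exclude the bosonic case. Suppose $w\in\cS_F$ and $(C_w+Z)\sigma=0$ for some $Z\in\fz$. Then the symbol of $w$ has no pole at $\infty$.
\end{lm}
\begin{proof}
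Suppose first that $\cS=\C\omega$. The operators $L''_\xi=\oi\xi\jmath(\omega'')$, $\xi\in K$, form a Virasoro algebra of central charge
\[c=\frac{k\dim\fg}{k+h^\vee}-\rk G.\]
This increases with $k$. At $k=1$ it is $0$ for simply-laced groups, and $\frac12$, $\frac{r(r-1)}{r+2}$, $\frac65$, $\frac45$ for $B_r$, $C_r$, $F_4$, $G_2$. So $c>0$.

Let $\fk=\{\xi\in K\mid L''_\xi\sigma\in\C[Z]\sigma\}$. As $Z$ commutes with all $L''_\xi$, we have $[L''_\xi,L''_\eta]\sigma=0$ for $\xi,\eta\in\fk$. So $\fk$ is a Lie algebra of vector fields. It contains all those of sufficiently high order. Suppose it contains one of order $-e\leq-1$. Bracketing with it turns order $j+e+1$ into order $j$, for every $j\geq-1$. By descending induction $\fk\supset z^{-1}\C[[z]]$. In terms of Virasoro modes, $[L_2,L_{-2}]-2[L_1,L_{-1}]=c/2$ then kills $\sigma$, a contradiction.

Now consider a fermionic case, and let the symbol of $w$ be $f_n\beta_n$. Projecting to a summand of $M$, we may assume that $\sigma$ is a nonzero vector of a Fock module. The automorphism $\theta_{g_0}$ extends to the fermions by the same formula. Put $\chi=\theta_{g_0}\chi_0=g_0\cdot\chi_0$. The Galois group changes this unit vector only by a sign. So for a suitable $\varepsilon\in\{0,\frac12\}$ we have operators
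\[\chi[f]=\Res f\,Y(\chi,z)\,dz\quad(f\in z^\varepsilon K),\qquad \{\chi[f],\chi[f']\}=\Res ff'\,dz.\]
They commute with $Z$. By Wick's formula $w''_{(0)}\chi_0=\sum_{j<n}d_jT^j\chi_0$, with $d_j\in F$ and $d_{n-1}=2f_n$. Applying $\theta_{g_0}$, we get
\[[C_w,\chi[f]]=\chi[\cD f],\qquad \cD=\sum_{j<n}(-\partial)^j\circ d_j.\]

Hence the space $\Lambda=\{f\mid\chi[f]\sigma=0\}$ is $\cD$-stable. It contains all series of sufficiently high order. It is isotropic for the residue pairing, so the orders of its elements are bounded below.

If $f_n$ has a pole, then $\cD z^j=p(j)z^{j-d}+\text{higher terms}$, where $d\geq n$ and $p$ is a nonzero polynomial of degree less than $n$. In each of the $d$ classes of $\varepsilon+\mathbb{Z}$ modulo $d$, the least order occurring in $\Lambda$ must be a root of $p$. This gives $d\leq\deg p<n$, a contradiction.
\end{proof}

\subsection{Classification of constraints}

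\subsubsection{}
If a rational connection preserves $\fa$ and $w\in\cS_F$, then $\iota(w)-\jmath(w'')=\theta_gw'$ lies in $\Pi$. So we have a local operator
\[D_w=\oi\iota(w)-C_w.\]
It has the same weight as $w$, because $w\mapsto w'$ is injective and graded. For $w=\xi\omega$ it is the Virasoro operator $D_\xi$.

\begin{thm}
\label{thm:main}
Let $G$ be simple, $P$ nondegenerate and $\sigma\neq0$. If no rational connection preserves $\fa$, then $\Con(\tau)=0$. Otherwise $w\mapsto D_w$ is an isomorphism
\[\{w\in\cS_F\mid\iota(w)\text{ is global},\ C_w\sigma\in\fz\sigma\}\stackrel{\sim}\longrightarrow\Con(\tau).\]
Moreover:
\begin{enumerate}
\item Let $G$ be simply-laced and $k=1$. Then $\Con(\tau)\neq0$ iff a rational connection preserves $\fa$. There is a constraint with symbol $\xi\omega$ for every nonzero $\xi\in\Vect$ iff $P$ is string. In that case every constraint is a $W$-constraint modulo $\fz$, and
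\[\gr_n\Con(\tau)\cong Q_n^G\otimes H^0(X_0,T_X^{n-1}).\]
\item For $B_r$ at level 1 and $A_1$ at level 2, $\gr_n\Con(\tau)$ is zero for odd $n$ and embeds in $H^0(X,T_X^{n-1})$ for even $n\geq2$.
\item In all other cases, every nonzero element of $\Con(\tau)$ has weight 2, and $\Con(\tau)$ embeds in $H^0(X,T_X)$.
\end{enumerate}
In cases (2) and (3), $\Con(\tau)=0$ if $X$ has genus at least 2.
\end{thm}
\begin{proof}
Let $D=\oi s$ be a constraint, and take $t$ as in \autoref{prop:ward}. By \autoref{prop:connection}, $t\equiv\theta_gw$ with $w\in Q^G_F$. If there is no connection, this holds with $w=0$ and $g=g_0$. By \autoref{lm:euler},
\[w\equiv\theta_g^{-1}s+h+s'',\qquad \theta_g^{-1}s\in\pi_E,\quad h\in\fh,\quad s''\in\cC_E.\]
Applying $\q$ shows that $w\in\cS_F$ and $w''=\q(s'')$. It follows that $\q(t-s-\jmath(w''))=\Ad_gh$. This element is defined over $K$, so it lies in $\fa$. Its zeroth product kills $\fa$. Therefore
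\[\oi t-D=C_w+Z,\qquad Z\in\fz.\]
If there is no connection, this says that $D\in\fz$. Otherwise $D\in D_w+\fz$, the element $\iota(w)$ is global, and $(C_w+Z)\sigma=0$.

Conversely, suppose $\iota(w)\equiv t\in\Vout$ and $(C_w+Z)\sigma=0$. Then $\oi t-C_w-Z$ lies in $D_w+\fz$. It is a constraint because $C_w+Z$ commutes with $\widehat\fa$. The map is injective, since $D_w$ has weight at least 2 for $w\neq0$.

(1) Here $C_w=0$. For $\xi\in\Vect$ we have $\iota(\xi\omega)\equiv\xi\omega-\xi B$, and $\xi\omega$ is global by (a). By \autoref{lm:global}, $\iota(\xi\omega)$ is global iff $\xi B\in\fg_R$. This holds for some $\xi\neq0$, and it holds for all $\xi$ iff $\nabla$ is regular on $X_0$.

Now let $P$ be string. If $\iota(w)$ is global of weight $n$, its symbol lies in $Q_n^G\otimes H^0(X_0,T_X^{n-1})$ by \autoref{lm:global}. By (a) and \autoref{prop:W}, each nonzero element of this space is the symbol of a $W$-constraint. Induction on the weight finishes the proof.

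(2), (3) The symbol of $w$ equals that of $\iota(w)$. It is regular on $X_0$ by \autoref{lm:global} and at $\infty$ by \autoref{lm:pole}. So $\gr_n\Con(\tau)$ embeds in $\cS_n\otimes H^0(X,T_X^{n-1})$, and we apply \autoref{prop:split}.
\end{proof}

\subsubsection{Examples}
\begin{enumerate}
\item Nondegenerate string points exist on every curve. Take $h\in\fh$ with distinct nonzero root values and $x=\sum_\alpha e_\alpha$, so that $h$ and $x$ generate $\fg$. Consider the connection $d+h\eta_1+x\eta_2$, where $\eta_1,\eta_2$ are nonzero one-forms on $X_0$ and $\eta_1$ has a pole of sufficiently high order. An element of $G[[z]]$ gauges it to an $\fh$-valued connection, which determines $\fa$. The new connection form differs from $h\eta_1$ by a regular form, so its residue is zero.

The envelope extends to a subbundle of $\fg\otimes\mathcal{O}_X$. Its determinant carries a connection without residues, so it has degree 0 and the subbundle is constant. It is normalized by $h$ and $x$, hence $\fm=\fg_F$.

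If instead $x$ is the sum of the long root vectors, then $\Psi$ consists of long roots. At level 1 the Virasoro constraints then hold in every genus by \autoref{thm:vir}. So nondegeneracy cannot be dropped from \autoref{thm:main}.

\item If $X=\C\bP^1$ and the monodromy is a Coxeter element, every string point is nondegenerate. Indeed, $X_0$ is simply-connected, so the morphism of \autoref{lm:flat} lifts to the finite cover $G/G_\Psi$. Hence the monodromy lies in the reflection group of $\Psi\cap-\Psi$.

For a Coxeter element $s_1\cdots s_r$ and the fundamental weights $\varpi_i$, the vectors $(1-s_1\cdots s_r)\varpi_i=s_1\cdots s_{i-1}\alpha_i$ span the root lattice. So $\Psi\cap-\Psi$ spans the root lattice. A closed symmetric set of roots contains every root in its integral span \cite[VI, \S1.7]{Bo}. Thus $\Psi=\Phi$.

\item Consider a string point of an original Drinfeld--Sokolov hierarchy with $G$ not simply-laced. Here $X_0=\operatorname{Spec}\C[z^{-1}]$, $k=1$, the Heisenberg is principal, $\fz=\C$, and $\sigma$ is the vacuum. Let $h_{Cox}$ be the Coxeter number and $m_i$ the exponents.

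Before conjugating by $\gamma$, we may take $g_0\in z^{-\rho^\vee/h_{Cox}}G(\C)$. Then
\[\oi z\,\theta_{g_0}\omega=L_0-\frac{\rho^\vee}{h_{Cox}}+\frac{(\rho^\vee,\rho^\vee)}{2h_{Cox}^2}\]
gives the principal gradation, and $\sigma$ spans its lowest eigenspace. For $v\in\cS_n$, the operator $C_{z^jv}$ has degree $n-1-j$. So it preserves $\C\sigma$ when $j\geq n-1$.

Subtracting the vacuum energy of the twisted Heisenberg \cite{KP}, we find that $C_{z\omega}$ acts on $\sigma$ by
\[\Delta=\frac{1}{4h_{Cox}^2}\Big(2(\rho^\vee,\rho^\vee)-\sum_im_i(h_{Cox}-m_i)\Big).\]
This equals $\frac1{16}$, $\frac{r^2-1}{24r}$, $\frac19$, $\frac18$ for $B_r$, $C_r$, $F_4$, $G_2$. Since $[C_{z^2\omega},C_\omega]=2C_{z\omega}$ and $\Delta\neq0$, the operator $C_\omega$ does not preserve $\C\sigma$.

So in types $C_r$ ($r\geq3$), $F_4$ and $G_2$, the space $\Con(\tau)$ is exactly two-dimensional. It is spanned by the string operator $D_{z^2\partial}$ and the scaling operator $D_{z\partial}$.

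In type $B_r$ there are constraints of every even weight $n$, given by $w=z^j\beta_n$ with $n-1\leq j\leq2n-2$. These elements lie in $\Vout$ because vectors of $Q$ transform as tensors under the change of coordinate $z\mapsto z^{-1}$.
\end{enumerate}

\end{document}
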